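\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\qinf}{``\inf"}

\title[Riesz external fields on the sphere: short proofs]{Riesz external
fields on the sphere: short proofs of the characterization and separation
theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauchart, Dragnev and Saff characterized the extremal measure of a Riesz
external field problem on $\Sd$, for $d-2\le s<d$, by two inequalities of
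Frostman type, and used this to separate weighted Fekete points. We prove
their characterization theorem in full, with the second derivative test on
the sphere in place of the Kelvin transform and the domination principles.
We then obtain the separation of Fekete points directly from one Gaussian
integral, without extremal measures, balayage or hypergeometric functions.
Both arguments include the logarithmic kernel and the endpoint $s=d-2$.
For $s>0$ the separation constant originally stated is false in general;
we give a counterexample and prove a corrected one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sd$ be the unit sphere of $\R^{d+1}$ and $\sigma_d$ its normalized
surface measure. Write $\M(K)$ for the Borel probability measures on a
compact set $K\subset\Sd$. Throughout,
\[
0\le s<d,\qquad s\ge d-2,\qquad \alpha:=d-s\in(0,2].
\]
The kernel is $k(x,y):=|x-y|^{-s}$ if $s>0$, and $k(x,y):=\log(1/|x-y|)$
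if $s=0$. A measure $\mu$ has \emph{potential} and \emph{energy}
\[
U^\mu(x):=\int k(x,y)\,d\mu(y),\qquad \I(\mu):=\int U^\mu\,d\mu .
\]
A Borel set has \emph{capacity zero} if it is null for every positive
measure of finite energy, and \emph{q.e.}\ means outside such a set. An
\emph{external field} is a lower semi-continuous function
$Q:\Sd\to(-\infty,\infty]$ that is finite on a set of positive
$\sigma_d$-measure.

\begin{defn}
The \emph{extremal measure} $\mu_Q$ is the minimizer of
$\I(\mu)+2\int Q\,d\mu$ over $\M(\Sd)$. We put $S_Q:=\supp\mu_Q$ and
$F_Q:=\I(\mu_Q)+\int Q\,d\mu_Q$.
\end{defn}

\begin{defn}
An \emph{$n$-point $(Q,s)$-Fekete set} is a set
$X_n=\{x_1,\dots,x_n\}\subset\Sd$ that minimizes
\[
\sum_{i\ne j}\big[k(x_i,x_j)+Q(x_i)+Q(x_j)\big].
\]
Its \emph{separation} is $\delta(X_n):=\min_{i\ne j}|x_i-x_j|$.
\end{defn}

This note concerns the paper \cite{BDS14} of Brauchart, Dragnev and Saff,
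whose statements we number as in its arXiv version.
Section~\ref{sec:char} presents their characterization theorem and the
maximum principle behind it, both at full strength.
Section~\ref{sec:sep} presents the separation theorem for the same class
of fields as theirs, and explains why its constant has to be changed.
The proofs are collected in Section~\ref{sec:proofs}. Its two halves are
independent of each other.

\section{Basic facts and the characterization theorem}\label{sec:char}

We take for granted the following textbook facts; see
\cite[Chapters~I and~II]{La}, \cite[Chapter~4]{BHS}, and, for external
fields, \cite{DS} and \cite[Theorem~I.1.3]{ST}. They hold for all
$0\le s<d$ and do not involve a maximum principle.

\begin{prop}\label{prop:basic}
\begin{itemize}
\item[\rm(a)] If $\mu,\lambda\in\M(\Sd)$ are distinct and have finite
energy, then $\I(\mu)+\I(\lambda)>2\int U^\mu\,d\lambda$.
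\item[\rm(b)] The measure $\mu_Q$ exists, is unique and has finite energy.
The constant $F_Q$ is finite, and
\[
U^{\mu_Q}+Q\ge F_Q\ \text{ q.e.\ on }\Sd,\qquad
U^{\mu_Q}+Q\le F_Q\ \text{ on }S_Q .
\]
\item[\rm(c)] If $K\subset\Sd$ is compact and of positive capacity, there
is an \emph{equilibrium measure} $\omega\in\M(K)$, of finite energy
$\gamma$, with $U^\omega\ge\gamma$ q.e.\ on $K$ and $U^\omega\le\gamma$ on
$\supp\omega$.
\end{itemize}
\end{prop}

Let $\qinf_E f$ denote the supremum of the numbers $L$ such that $f\ge L$
q.e.\ on $E$. The main result is \cite[Theorem~4]{BDS14}, which for
$d-1\le s<d$ goes back to Dragnev and Saff \cite{DS}.

\begin{thm}\label{thm:main}
For every external field $Q$ and every $\lambda\in\M(\Sd)$,
\begin{equation}\label{eq:main}
\qinf_{S_Q}\,\big(U^\lambda+Q\big)\ \le\ F_Q\ \le\
\sup_{\supp\lambda}\big(U^\lambda+Q\big).
\end{equation}
If both inequalities are equalities, then $\lambda=\mu_Q$.
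\end{thm}

The difficulty lies in the next statement, \cite[Theorem~5]{BDS14}.

\begin{thm}[Maximum principle on the sphere]\label{thm:max}
Let $\mu\neq0$ be a finite positive measure on $\Sd$ and let $M\in\R$.
If $U^\mu\le M$ holds $\mu$-a.e., then it holds at every point of $\Sd$.
\end{thm}

In \cite{BDS14} the problem is moved to $\R^d$ by a Kelvin transform. The
constant $M$ then becomes a non-constant function, so one needs the
domination principle for $\alpha$-superharmonic functions
\cite[Theorem~1.29]{La}, and a second domination principle for the
logarithm. We stay on the sphere, where the kernel has positive Laplacian
off the diagonal and ordinary calculus suffices.

The ingredients of this argument are known. The formula for the Laplacian
appears, for other purposes, in Marzo and Mas \cite[Lemma~2.5]{MM} and in
Bilyk, Kryvonos, Matzke and Saff \cite[Section~2]{BKMS}. Combining
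subharmonicity with continuous approximation is the classical route to
Frostman's maximum principle in Euclidean space \cite[Chapter~I]{La};
Damelin and Nathe \cite{DN} study subharmonic kernels on more general
spaces. The passage from Theorem~\ref{thm:max} to \eqref{eq:main} by an
equilibrium measure follows \cite{BDS14}.

\section{Point separation}\label{sec:sep}

Separation of order $n^{-1/d}$ is the best possible. Without a field, it
was proved by Dahlberg \cite{Da} for $s=d-1$, by Kuijlaars, Saff and Sun
\cite{KSS} for $d-1\le s<d$, and by Dragnev and Saff \cite{DS} for
$d-2<s<d$. Related bounds are known on manifolds \cite{HRSV} and in
Euclidean space \cite{PS}, where the argument extends one of Lieb (see
\cite[Lemma~25]{Le}).

Explicit bounds for fields $Q=U^\sigma$ are the subject of
\cite[Theorem~14]{BDS14}. That proof passes through
Theorem~\ref{thm:main}, the domination principle, a theorem of de La
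Vall\'ee Poussin type, and the formulas of \cite{BDS09} for signed
equilibria on caps, and it treats $s=d-2$ separately. The recent work
\cite{BKMS} on greedy sequences follows the same techniques. We use none
of these tools. As in Lieb's argument, we need only that each point
minimizes the potential of the other points and the field.

For $y\in\R^{d+1}$ and $r>1$ put
\[
W:=\iint\frac{d\sigma_d(x)\,d\sigma_d(x')}{|x-x'|^s},\qquad
w(y):=\frac1W\int\frac{d\sigma_d(x)}{|x-y|^s},\qquad
A(r):=\frac{(r+1)^{\alpha}}{W\,(r-1)^d}.
\]
Thus $w=1$ on $\Sd$. If $s=0$, then $W=1$ and $w\equiv1$.

\begin{thm}\label{thm:sep}
Let $Q=U^\sigma$, where $\sigma=\sigma^+-\sigma^-$ is a finite signed
measure on $\R^{d+1}$ with $\supp\sigma^-\subset\{|y|\ge r\}$ for some
$r>1$. If $s=0$, assume that $\int\log(2+|y|)\,d|\sigma|<\infty$, so that
$Q$ is defined. Put
\[
c^*_\sigma:=1+\int w\,d\sigma+A(r)\,\|\sigma^-\| .
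\]
Then for all $n\ge2$, every $n$-point $(Q,s)$-Fekete set satisfies
\begin{equation}\label{eq:sep}
\delta(X_n)\ \ge\
\left(\frac{2^{d-s}}{W\,c^*_\sigma\,(n-1)}\right)^{1/d}.
\end{equation}
\end{thm}

The weight $w$ is easy to bound. The identity
$|x-y|^2=(|y|-1)^2+|y|\,\big|x-y/|y|\big|^2$ for $x\in\Sd$ gives
$w(y)\le|y|^{-s/2}$. In the open unit ball the radial function $w$ is
subharmonic if $s\ge d-1$ and superharmonic if $s\le d-1$. Hence $w\le1$
outside that ball, $w\le1$ everywhere if $s\ge d-1$, and always
$0\le w\le\max\{1,1/W\}$.

The bound stated in \cite[Theorem~14]{BDS14} is \eqref{eq:sep} with $n$ in
place of $n-1$ and with
\[
c_\sigma:=1+\|\sigma^+\|+\big(A(r)-1\big)\|\sigma^-\|
\]
in place of $c_\sigma^*$, under the conditions $c_\sigma\ge1/2$ and
$n>2c_\sigma-1$. Note that $c_\sigma$ is obtained from $c^*_\sigma$ by
replacing $w$ with $1$. So Theorem~\ref{thm:sep} gives that bound, without
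the two conditions, whenever $\int(w-1)\,d\sigma\le0$. This includes
\begin{itemize}
\item the whole logarithmic case;
\item all $\sigma\ge0$ when $s\ge d-1$;
\item all $\sigma\ge0$ carried by $\{|y|\ge1\}$, and in particular the
field-free case \cite[Proposition~15]{BDS14}.
\end{itemize}
In general, however, the bound with $c_\sigma$ is false.

\begin{eg}\label{eg}
Let $s>0$ and $p\in\Sd$. Since $A(r)\to0$ as $r\to\infty$, we can fix $r$
with $A(r)=1/2$. For $\sigma=N\delta_{-p}-2N\delta_{rp}$ we have
$c_\sigma=1$, so the bound with $c_\sigma$ applies to every $n\ge2$ and
does not depend on $N>0$. Here $Q=Nq$, where
\[
q(x)=|x+p|^{-s}-2|x-rp|^{-s}
\]
has its unique minimum on $\Sd$ at $p$. Fix $n$. Comparing a Fekete set
with a fixed $n$-point set arbitrarily close to $p$ gives
$\limsup_{N\to\infty}\sum_jq(x_j)\le n\,q(p)$. So all $x_j$ tend to $p$,
and $\delta(X_n)\to0$ as $N\to\infty$.
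\end{eg}

\begin{rmk}
The number $w(y)$ is the mass of the balayage of $\delta_y$ onto $\Sd$.
The proof in \cite{BDS14} replaces the masses of the swept measures by
$\|\sigma^\pm\|$. For $\sigma^-$ this goes in the wrong direction, as
Example~\ref{eg} reflects. For $\sigma^+$ it is unjustified when
$0<s<d-1$ and $\sigma^+$ charges the open ball, because $w(0)=1/W>1$. For
positive $\sigma$ of this last kind we obtain only
$c^*_\sigma\le1+\|\sigma\|/W$, and we do not know whether the bound with
$c_\sigma$ holds.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:char}}

If $s=0$, we add $\log2$ to the kernel in this subsection. This changes
none of the assertions and makes $k\ge0$ on $\Sd\times\Sd$.

Let $\Delta$ be the Laplace--Beltrami operator in $x\in\Sd$. For fixed
$y\in\Sd$, the function $q=|x-y|^2=2-2x\cdot y$ satisfies
$|\nabla q|^2=q(4-q)$ and $\Delta q=d(2-q)$. By the chain rule,
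\begin{equation}\label{eq:lap}
\Delta k(x,y)=\frac{b_s}{|x-y|^{s+2}}
\Big[(s+2-d)\Big(1-\frac q4\Big)+d\,\frac q4\Big]>0\qquad(x\ne y),
\end{equation}
where $b_s=s$ for $s>0$ and $b_0=1$. This is the only use of $s\ge d-2$ in
the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The tails $T_N(x):=\int(k(x,y)-N)_+\,d\mu(y)$ tend to $0$ as $N\to\infty$
wherever $U^\mu$ is finite, hence $\mu$-a.e. By Egorov's theorem there are
increasing compact sets $K_j\subset\{U^\mu\le M\}$, with
$0<\mu(K_j)\to\mu(\Sd)$, on each of which $T_N\to0$ uniformly. Fix $j$ and
let $\nu:=\mu|_{K_j}$.

For $x\in\Sd$ let $x'$ be a nearest point of $K_j$. For $y\in K_j$ we have
$|x'-y|\le2|x-y|$, so $k(x,y)\le2^sk(x',y)+1$. Therefore
\[
0\le U^\nu(x)-\int\min\{k(x,y),\,2^sN+1\}\,d\nu(y)\le2^s\,T_N(x').
\]
Thus $U^\nu$ is a uniform limit of continuous functions, and it attains
its maximum on $\Sd$. Off $K_j$ it is smooth, with $\Delta U^\nu>0$ by
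\eqref{eq:lap}. So the maximum is attained on $K_j$, where
$U^\nu\le U^\mu\le M$. Hence $U^\nu\le M$ on $\Sd$. Let $j\to\infty$ and
use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that if $\nu,\nu'\in\M(\Sd)$, $\I(\nu)<\infty$ and $c\in\R$,
then
\begin{equation}\label{eq:comp}
U^\nu+c\le U^{\nu'}\ \text{ q.e.\ on }\supp\nu
\quad\Longrightarrow\quad c\le0 .
\end{equation}
Take $\omega$ and $\gamma$ from Proposition~\ref{prop:basic}(c) for
$K=\supp\nu$. Then $U^\omega\ge\gamma$ holds $\nu$-a.e., and
$U^\omega\le\gamma$ on $\Sd$ by Theorem~\ref{thm:max}. So
\[
\gamma+c\le\int U^\omega d\nu+c=\int(U^\nu+c)\,d\omega
\le\int U^{\nu'}d\omega=\int U^\omega d\nu'\le\gamma ,
\]
which proves \eqref{eq:comp}.

Write $\mu=\mu_Q$ and $F=F_Q$, and let $L\in\R$. If $U^\lambda+Q\ge L$
q.e.\ on $S_Q$, then Proposition~\ref{prop:basic}(b) gives
$U^\mu+L-F\le U^\lambda$ q.e.\ on $S_Q$. So $L\le F$ by \eqref{eq:comp}.
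If instead $U^\lambda+Q\le L$ on $\supp\lambda$, then
$\I(\lambda)<\infty$ because $Q$ is bounded below, and
$U^\lambda+F-L\le U^\mu$ q.e.\ on $\supp\lambda$. So $F\le L$ by
\eqref{eq:comp}. This proves \eqref{eq:main}.

If both inequalities are equalities, the same relations hold with $L=F$.
Thus $U^\mu\le U^\lambda$ holds $\mu$-a.e.\ and $U^\lambda\le U^\mu$ holds
$\lambda$-a.e. Integrating and adding gives
$\I(\mu)+\I(\lambda)\le2\int U^\mu d\lambda$, so $\lambda=\mu$ by
Proposition~\ref{prop:basic}(a).
\end{proof}

\subsection{Proofs of Section~\ref{sec:sep}}

Write points of $\R^{d+1}$ as $y=(y_1,y',h)\in\R\times\R^{d-1}\times\R$,
and put
\[
H:=\{h=0\},\qquad g(y):=\sqrt{y_1^2+h^2}-y_1\ \ge0 .
\]
The function $g^{\alpha/2}$ is familiar as the half-space solution in the
obstacle problem for the fractional Laplacian \cite{CSS}. That theory
suggests the next lemma but is not used in its proof.

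\begin{lem}\label{lem:half}
Let $\nu$ be a finite signed measure on $\R^{d+1}$ of total mass zero,
with $\nu^-$ compactly supported, and with
$\int\log(2+|y|)\,d|\nu|<\infty$ if $s=0$. If $U^\nu\ge0$ Lebesgue-a.e.\
on $H$, then
\[
\int g^{\alpha/2}\,d\nu^+\le\int g^{\alpha/2}\,d\nu^- .
\]
\end{lem}

\begin{proof}
We integrate dilates of $U^\nu$ against the positive measure
\[
d\eps(z):=z_1^{-\alpha/2}e^{-|z|^2/z_1}\,dz
\quad\text{on}\quad H_+:=\{z\in H:z_1>0\}.
\]

\emph{Step 1: the potential of $\eps$.} For $t>0$, complete the square in
$z'$ and then use
$\int_0^\infty u^{-1/2}e^{-au-b/u}\,du=\sqrt{\pi/a}\;e^{-2\sqrt{ab}}$ with
$a=1+t$ and $b=t(y_1^2+h^2)+t|y'|^2/(1+t)$. The result is
\begin{equation}\label{eq:gauss}
\int_{H_+}z_1^{-d/2}e^{-(|z|^2+t|z-y|^2)/z_1}\,dz
=\Big(\frac{\pi}{1+t}\Big)^{d/2}e^{-B(t,y)},
\end{equation}
where $B(t,y):=2\sqrt{t^2(y_1^2+h^2)+t|y|^2}-2ty_1$. Note that
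\begin{equation}\label{eq:B}
0\le 2t\,g(y)\le B(t,y)\le2t\,g(y)+2\sqrt t\,|y| .
\end{equation}
Euler's integral for $s>0$, and Frullani's for $s=0$, give
\[
k(z,0)-k(z,y)=C_s\,z_1^{-s/2}\int_0^\infty
\big(e^{-t|z|^2/z_1}-e^{-t|z-y|^2/z_1}\big)\,t^{s/2-1}\,dt
\]
with $C_s>0$. Integrating against $\eps$ and using \eqref{eq:gauss}, we
obtain
\begin{equation}\label{eq:D}
D(y):=\frac{U^\eps(0)-U^\eps(y)}{C_s\pi^{d/2}}
=\int_0^\infty\big(1-e^{-B(t,y)}\big)\frac{t^{s/2-1}\,dt}{(1+t)^{d/2}} .
\end{equation}

Fubini's theorem applies here and in Step~3, for the following reasons.
If $s>0$, Tonelli's theorem applied to each exponential separately gives
$0\le U^\eps(y)\le U^\eps(0)<\infty$. If $s=0$, then $d\le2$, the density
of $\eps$ lies in $L^{4/3}(H)$, and $\int e^{|z|/2}d\eps<\infty$. Hence
$\int|k(z,y)|\,d\eps(z)\le C\log(2+|y|)$ by H\"older's inequality, and the
integrand in Frullani's formula has constant sign in $t$.

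\emph{Step 2: behavior at the origin.} For $\eta>0$ let
\[
\varphi(\eta):=\int_0^\infty(1-e^{-\eta t})\frac{t^{s/2-1}\,dt}{(1+t)^{d/2}}
=\eta^{\alpha/2}\int_0^\infty(1-e^{-u})\frac{u^{s/2-1}\,du}{(\eta+u)^{d/2}},
\]
and let $\varphi(0):=0$. As $\eta\to0$, the last integral has a finite
positive limit if $\alpha<2$, and equals $\log(1/\eta)+O(1)$ if
$\alpha=2$. In both cases, with $\theta:=\min\{1,3\alpha/4\}$,
\begin{equation}\label{eq:phi}
\frac{\varphi(c\eta)}{\varphi(\eta)}\to c^{\alpha/2}\quad(c\ge0),
\qquad \frac{\eta^\theta}{\varphi(\eta)}\to0 .
\end{equation}
Since $1-e^{-a-b}\le1-e^{-a}+b^\theta$ for $a,b\ge0$, and
$0<\theta<\alpha$, relations \eqref{eq:B} and \eqref{eq:D} give
\begin{equation}\label{eq:sandwich}
\varphi(2g(y))\le D(y)\le\varphi(2g(y))+C|y|^\theta .
\end{equation}

\emph{Step 3: conclusion.} Because $\nu$ has mass zero,
\[
\int\big[k(z,\eta y)-k(z,0)\big]\,d\nu(y)=\eta^{-s}\,U^\nu(z/\eta)\ge0
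\quad\text{for a.e.\ }z\in H .
\]
Integration against $\eps$ gives $\int D(\eta y)\,d\nu(y)\le0$. By
\eqref{eq:sandwich} and the homogeneity of $g$,
\[
\int\varphi(2\eta g)\,d\nu^+\le\int\varphi(2\eta g)\,d\nu^-+O(\eta^\theta).
\]
Divide by $\varphi(2\eta)$, let $\eta\to0$, and apply \eqref{eq:phi}. Use
Fatou's lemma on the left. On the right the convergence is bounded, since
$\varphi$ increases and $g$ is bounded on $\supp\nu^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $p\ne a$ be points of $X_n$, and put
\[
\tau:=\sum_{x\in X_n\setminus\{p\}}\delta_x+(n-1)\sigma,\qquad
M:=\int|y-p|^{-s}\,d\tau(y).
\]
The terms of the discrete energy that involve $p$ add up to $2U^\tau(p)$.
So $p$ minimizes $U^\tau$ on $\Sd$, and the minimum is finite. If $s>0$,
then $M=U^\tau(p)\le\int U^\tau d\sigma_d$. If $s=0$, then $M$ is the mass
of $\tau$. In either case
\begin{equation}\label{eq:M}
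M\le W\int w\,d\tau=(n-1)\,W\Big(1+\int w\,d\sigma\Big).
\end{equation}

\emph{Step 1: inversion at $p$.} The map $y^*:=p+2(y-p)/|y-p|^2$ sends
$\Sd\setminus\{p\}$ onto the hyperplane $p^\perp$ and sends $0$ to $-p$.
It satisfies
\[
|x^*-y^*|=\frac{2|x-y|}{|x-p|\,|y-p|},\qquad
|y^*-p|=\frac2{|y-p|},\qquad |y^*+p|=\frac{2|y|}{|y-p|}.
\]
For $x\in\Sd\setminus\{p\}$ it follows that
$|x-y|/|p-y|=|x^*-y^*|/|x^*+p|$. Hence, for $s=0$ as well as $s>0$,
\begin{equation}\label{eq:inv}
k(x,y)-k(p,y)=\frac{|x^*+p|^s}{|y-p|^{s}}\,
\big[k(x^*,y^*)-k(x^*,-p)\big].
\end{equation}
Let $\tau^*$ be the image of $|y-p|^{-s}d\tau(y)$ under $y\mapsto y^*$, and
let $\nu:=\tau^*-M\delta_{-p}$. This measure has mass zero, and its
negative part has compact support because $r>1$. The finiteness of
$U^\tau(p)$ shows that $\nu$ is finite, and that it has a logarithmic
moment if $s=0$. Integrating \eqref{eq:inv} against $\tau$ gives
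$U^\nu\ge0$ on $p^\perp$.

Choose a unit vector $e\perp p$ with $a^*=|a^*|\,e$, and a number $m>0$.
For $v\in\R^{d+1}$ put $\xi:=v\cdot e$, $h:=v\cdot p$ and
\[
G(v):=m\Big(\sqrt{(\xi-b)^2+h^2}+\xi-b\Big),\qquad b:=\frac{m^2-1}{2m}.
\]
Then $G(-p)=1$. Moreover $G=mg$ in Cartesian coordinates with origin $be$,
first axis $-e$ and last axis $p$. So Lemma~\ref{lem:half} yields
\begin{equation}\label{eq:key}
\int\frac{G(y^*)^{\alpha/2}}{|y-p|^{s}}\,d\tau(y)\le M .
\end{equation}

\emph{Step 2: the negative charge.} The definition of $G$ gives
$G(G-1)=2m\xi G-m^2(G-h^2)$. Multiplying by $G-h^2$, we get
\[
G(G-1)(G-h^2)=\xi^2G^2-\big(\xi G-m(G-h^2)\big)^2\le\xi^2G^2 .
\]
Where $G>0$, this implies $G^2-(1+|v|^2)G+h^2\le0$. The roots of this
quadratic are $\frac14\big(|v+p|\pm|v-p|\big)^2$. Hence
$G(y^*)\le(|y|+1)^2/|y-p|^2$, and for $|y|\ge r$,
\[
\frac{G(y^*)^{\alpha/2}}{|y-p|^{s}}\le\frac{(|y|+1)^\alpha}{|y-p|^d}
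\le\frac{(|y|+1)^\alpha}{(|y|-1)^d}\le W A(r).
\]

\emph{Step 3: the charge at $a$.} The integrand in \eqref{eq:key} is
non-negative, so we may discard all of $\tau^+$ except $\delta_a$. With
Step~2 and \eqref{eq:M}, this gives
\[
\frac{G(a^*)^{\alpha/2}}{|a-p|^{s}}
\le M+(n-1)\,W A(r)\,\|\sigma^-\|\le(n-1)\,W c^*_\sigma .
\]
Finally let $m\to|a^*|$. Then
\[
G(a^*)=\big(2m|a^*|-m^2+1\big)_+\ \longrightarrow\
1+|a^*|^2=|a^*-p|^2=\frac4{|a-p|^2}.
\]
Therefore $2^\alpha|a-p|^{-d}\le(n-1)\,Wc^*_\sigma$, which is
\eqref{eq:sep}.
\end{proof}

\end{document}
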